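# A short proof of Laza's theorem on maximally algebraic cubic fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laza proved that a cubic fourfold with no associated K3 surface has algebraicity index $\kappa\le 1$, and that the maximum is attained by the general cubics with an Eckardt point and only by cubics with such a point. We give a short proof based on one observation: $1/\kappa$ is the discriminant of a second bilinear form on the algebraic classes. In the extremal case, this form is the intersection form of a cubic surface. The proof uses neither Nikulin's existence and uniqueness theorems nor the description of the image of the period map.

## 1. Introduction

Let $X\subset\mathbb P^5$ be a smooth complex cubic fourfold, let $H=H^4(X,\mathbb Z)$, and let $h\in H$ be the square of the hyperplane class. Put

$$N=H\cap H^{2,2}(X),\qquad T=N^\perp,\qquad \rho=\operatorname{rank}N-1,\qquad d=\det N,\qquad \kappa=2^\rho/d .$$

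Following Laza, call $X$ *potentially irrational* if $T$ has no primitive embedding in the K3 lattice $E_8^2\oplus U^3$ of signature $(19,3)$. Here $U$ is the hyperbolic plane. A point $P\in X$ is an *Eckardt point* if $X\cap T_PX$ is a cone with vertex $P$.

**Theorem A** (Laza [La]).

0. If $X$ is potentially irrational, then $\kappa\le1$.
1. A general cubic fourfold with an Eckardt point is potentially irrational and has $\kappa=1$.
2. Every potentially irrational $X$ with $\kappa=1$ has an Eckardt point.

As in [La], "general" is meant in the Hodge-theoretic sense: countably many proper subvarieties of the family are excluded.

### Previous work

The only complete proof I know is Laza's. It deduces (0) from Nikulin's embedding theorem [Ni]. For the equality case it takes the following steps.

- It applies Nikulin's classification of 2-elementary lattices to get $T\cong D_4^3\oplus U^2$.
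- It shows that $E_6(2)$ is unique in its genus, and that $T$ embeds uniquely in the primitive cohomology.
- It uses the Torelli theorem and the Laza–Looijenga description of the image of the period map to show that the extremal locus is irreducible.
- It identifies this locus through the computation, by Laza, Pearlstein and Zhang [LPZ], of $N$ and $T$ for a general Eckardt cubic.

Later, Yang and Yu [YY] gave a numerical criterion for the existence of an associated K3 surface, and Marquand [Ma] determined the lattices of general cubics with an involution of each type. We use neither result.

### What is new

The new contribution is the proof. Define

$$\langle x,y\rangle=\tfrac12\bigl((x\cdot h)(y\cdot h)-x\cdot y\bigr),\qquad x,y\in H. \tag{1}$$

Since $h\cdot h=3$, we have $\langle x,h\rangle=x\cdot h$. On $h^\perp$ the new form is $-\frac12$ times the old one. As $N$ is positive definite, it follows that

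$$(N,\langle\,,\rangle)\ \text{ has signature }(1,\rho)\text{ and determinant }\pm d/2^\rho=\pm1/\kappa. \tag{2}$$

Recall that a vector $w$ of a lattice is *characteristic* if $x\cdot x\equiv x\cdot w \pmod 2$ for all $x$. We prove the following statement, which contains Theorem A.

**Theorem B.** *If $X$ is potentially irrational, then $\kappa\le 1$. Moreover, the following are equivalent.*

- **(a)** *$X$ is potentially irrational and $\kappa=1$.*
- **(b)** *$(N,\langle\,,\rangle)$ is an integral unimodular lattice in which $h$ is characteristic.*
- **(c)** *$X$ has an Eckardt point and $\rho=6$.*

*These conditions hold for a general cubic fourfold with an Eckardt point.*

Condition (b) replaces the classification of 2-elementary lattices by the single congruence $3\equiv1-\rho\pmod 8$. The Eckardt point is then found on $X$ itself, from the sign of an Euler characteristic, so no uniqueness or irreducibility statement is needed. Finally, one identity among three cones over a cubic surface replaces the lattice computations of [LPZ]. We never have to determine $T$.

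Several ideas are borrowed. Detecting K3 surfaces by a hyperbolic plane in a lattice of rank 24 is due to Addington and Thomas [AT]. Lemma 1 is a classical local–global argument, close in content to [Ni, Cor. 1.13.5]. Producing an involution from a 2-elementary lattice is Nikulin's method for K3 surfaces; see [Ma] for involutions of cubics. The reflection and the cone attached to an Eckardt point appear in [LPZ], and cubics with three Eckardt points are studied in [BGM]. Everything we need from these sources is proved below.

## 2. Standard facts

**Cohomology** [Ha, §2.1]. The lattice $H$ is unimodular of signature $(21,2)$, the space $H^{3,1}$ is a line, and $N$ is positive definite. The lattice $h^\perp$ is even. Applying this to $3x-(x\cdot h)h$ shows that $h$ is characteristic in $H$. Hence $\langle x,x\rangle\in\mathbb Z$ for all $x\in H$.

**Quadratic forms** [Se, Chapters I, II, IV, V]. We use Hensel's lemma and the following facts.

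- A quadratic form in at least three variables over $\mathbb F_p$ has a nontrivial zero (Chevalley).
- A rational quadratic form with nontrivial zeros over $\mathbb R$ and over every $\mathbb Q_p$ has one over $\mathbb Q$ (Hasse–Minkowski).
- A characteristic vector $w$ in a unimodular lattice of signature $(r,s)$ satisfies $w\cdot w\equiv r-s\pmod 8$ (van der Blij). In particular, $8\mid r-s$ if the lattice is even.
- Every even unimodular lattice of signature $(19,3)$ is isometric to the K3 lattice.

**Gluing.** Let $A$ and $A'$ be nondegenerate sublattices of a unimodular lattice $\Gamma$, each the orthogonal complement of the other. Orthogonal projection maps $\Gamma$ onto the duals $A^*$ and $A'^*$, and gives

$$A^*/A\cong\Gamma/(A\oplus A')\cong A'^*/A'.$$

The squares of the two projections of a vector add up to an integer. So if all vectors of $A^*$ have integral square, the same holds for $A'^*$.

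**Torelli theorem** ([Vo]; for this formulation see [Zh, Prop. 1.3]). Every Hodge isometry of $H$ fixing $h$ is induced by a unique projective automorphism of $X$.

**Residues** [Gr]. Let $X=\{F=0\}$ and $\Omega=\sum(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_5$. The class $\omega_F=\operatorname{Res}(\Omega/F^2)$ spans $H^{3,1}$. Every primitive class of type $(2,2)$ equals $\operatorname{Res}(G\Omega/F^3)$ for some cubic form $G$.

## 3. The bound and the equivalence of (a) and (b)

**Lemma 1.** *Let $L$ be an indefinite even lattice containing no copy of $U$, and put $Q(x)=\frac12x\cdot x$. Then there is a prime $p$ such that, for all $x\in L$,*

$$Q(x)\equiv0 \pmod p\quad\Longrightarrow\quad x\cdot L\subset p\mathbb Z. \tag{3}$$

*Proof.* Call a vector $v$ of $L$, or of $L_p=L\otimes\mathbb Z_p$, *good* if $Q(v)=0$ and $v\cdot y=1$ for some $y$ in the same lattice. Then $v$ and $u=y-Q(y)v$ form a standard basis of a hyperbolic plane. Assuming that (3) fails for every $p$, we construct a good vector in $L$, which is a contradiction.

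A vector violating (3) is a nonsingular zero of $Q$ modulo $p$. So by Hensel's lemma each $L_p$ has a good vector $v$. The good vectors even span $L_p$, since they include $u$ and $v+w-Q(w)u$ for every $w$ orthogonal to $u$ and $v$.

By Hasse–Minkowski there is a nonzero $e\in L$ with $Q(e)=0$. For each $p$, choose a good $v_p\in L_p$ with $v_p\cdot e\ne0$. The map

$$\varphi(z)=z-\frac{Q(z)}{z\cdot e}\,e$$

takes values in the quadric $Q=0$, fixes $v_p$, and is $p$-adically continuous near $v_p$. By the Chinese remainder theorem we can therefore find $z\in L$ with $\varphi(z)\in v_p+pL_p$ for all primes $p\mid 2\det L$.

Let $v\in L$ be a primitive vector proportional to $\varphi(z)$. For each of these primes, $\varphi(z)$ is good in $L_p$, and $v$ is a $p$-adic unit times $\varphi(z)$. Hence $v\cdot L=m\mathbb Z$ with $m>0$ prime to $\det L$. But $v/m$ has order $m$ in $L^*/L$, so $m\mid\det L$. Thus $m=1$ and $v$ is good. ∎

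**Proposition 2.** *If $X$ is potentially irrational, then $\kappa\le1$. If equality holds, then so does* (b).

*Proof.* If $\rho=0$, then $N=\mathbb Zh$ and $\kappa=1/3$. Assume $\rho\geq1$. Give the group $\Lambda=H\times\mathbb Z$ the form

$$(x,s)\cdot(y,t)=x\cdot y-st-(x\cdot h-s)(y\cdot h-t).$$

This form is even, with

$$Q(x,s)=-\langle x,x\rangle+s\,\langle x,h\rangle-s^2. \tag{4}$$

On $h^\perp\times 0$ it is the original form. The vectors $(h,0)$ and $(0,1)$ are orthogonal to $h^\perp\times0$. Their Gram matrix is $\left(\begin{smallmatrix}-6&3\\3&-2\end{smallmatrix}\right)$, which is negative definite of determinant $3=h\cdot h$.

So passing from $H$ to $\Lambda$, or from $N$ to $L=N\times\mathbb Z$, preserves the determinant and replaces one positive direction by two negative ones. Thus $\Lambda$ is even unimodular of signature $(20,4)$, and $L$ has signature $(\rho,2)$ and determinant $d$.

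The sublattice $T\times0$ is primitive in $\Lambda$ and orthogonal to $L$. If $L$ contained $U$, then $T$ would embed primitively in $U^\perp\subset\Lambda$, which is the K3 lattice. Hence $L$ contains no $U$, and Lemma 1 gives a prime $p$ satisfying (3).

By (3), $Q$ has no nontrivial zero on a complement to the radical of the bilinear form on $L/pL$. By Chevalley's theorem this complement has dimension at most 2. So the Gram matrix of $L$, which has size $\rho+2$, has rank at most 2 modulo $p$. Therefore $p^\rho\mid d$, and $\kappa\le1$.

If $\kappa=1$, then $p=2$. For every $x\in N$, the number $(x,1)\cdot(h,0)=3-2\,x\cdot h$ is odd, so $Q(x,1)$ is odd by (3). By (4), this says that

$$\langle x,x\rangle\equiv\langle x,h\rangle\pmod2\qquad\text{for all }x\in N.$$

It follows that $2\langle x,y\rangle=\langle x+y,x+y\rangle-\langle x,x\rangle-\langle y,y\rangle$ is even for all $x,y\in N$. So $\langle\,,\rangle$ is integral on $N$, with $h$ characteristic. It is unimodular by (2). ∎

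Below, $N^*$ and $x^2=x\cdot x$ refer to the intersection form.

**Proposition 3.** *If* (b) *holds, then $2N^*\subset N$, $\rho=6$, and* (a) *holds.*

*Proof.* By (2), $\kappa=1$. The vectors $x\in N$ with $x\cdot h$ even form a subgroup $N'$ of index 2. For $x\in N'$ and $y\in N$, condition (b) gives

$$x\cdot y=(x\cdot h)(y\cdot h)-2\langle x,y\rangle\in2\mathbb Z,\qquad x^2=(x\cdot h)^2-2\langle x,x\rangle\in4\mathbb Z .$$

Thus $N\subset\frac12N'\subset N^*$. Since $[\frac12N':N]=2^\rho=d$, we get $N^*=\frac12N'$. So $N^*/N\cong(\mathbb Z/2)^\rho$, and all vectors of $N^*$ have integral square. By gluing, $T$ has these two properties as well.

In particular $\rho\le\operatorname{rank}T=22-\rho$. Van der Blij's congruence for $(N,\langle\,,\rangle)$ reads $3\equiv1-\rho\pmod8$. Hence $\rho=6$, and $T$ has signature $(14,2)$.

Suppose that $T$ embeds primitively in the K3 lattice. Its orthogonal complement $M$ has signature $(5,1)$. By gluing, $M^*/M\cong(\mathbb Z/2)^6$, so $M^*=\frac12M$, and all vectors of $\frac12 M$ have integral square. Dividing the form of $M$ by 2 therefore gives an even unimodular lattice of signature $(5,1)$. This is impossible, since $8\nmid4$. ∎

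## 4. Eckardt points

A *reflection* of $X$ is a projective involution that preserves $X$ and fixes a hyperplane pointwise. In suitable coordinates it is $\sigma:x_5\mapsto-x_5$. The equation of $X$ is then even or odd in $x_5$. Being irreducible, it is even:

$$F=f(x_0,\dots,x_4)+\ell(x_0,\dots,x_4)\,x_5^2. \tag{5}$$

Smoothness gives $\ell\neq0$, and $P=(0:\dots:0:1)$ is an Eckardt point with tangent hyperplane $\ell=0$.

Conversely, suppose that $P=(0:\dots:0:1)$ is an Eckardt point, and write $F=\ell x_5^2+qx_5+f$. The cone condition says that $\ell\mid q$, and completing the square gives (5). So $X$ has an Eckardt point if and only if it has a reflection.

**Lemma 4.** *A projective involution $g\neq1$ of $X$ is a reflection if and only if its invariant sublattice in $H$ has rank 7.*

*Proof.* Let $r$ be this rank. The Lefschetz fixed point formula gives

$$\chi(X^g)=4+r-(23-r)=2r-19.$$

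So $r=7$ if and only if $\chi(X^g)=-5$.

The fixed scheme $X^g$ is smooth, and it is the intersection of $X$ with the two projectivized eigenspaces of $g$. Each nonempty piece is therefore a linear space or a smooth cubic hypersurface in one. Smooth cubics of dimensions $0,1,2,3$ have Euler characteristics $3,0,9,-6$. Hence $\chi(X^g)<0$ forces one eigenspace to be a hyperplane.

Conversely, by (5) the fixed locus of a reflection is a cubic threefold together with a point, so its Euler characteristic is $-5$. ∎

**Proof that (b) implies (c).** By Proposition 3, $\rho=6$ and $2N^*\subset N$. Let $\pi:H\to N^*$ be the orthogonal projection. Then $2\pi-1$ preserves $H$, and it acts as $+1$ on $N$ and as $-1$ on $T$. It is thus a Hodge isometry of order two fixing $h$.

By the Torelli theorem it is induced by a projective involution of $X$. The invariant lattice is $N$, which has rank 7. By Lemma 4 the involution is a reflection, so $X$ has an Eckardt point. ∎

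For the remaining assertions, let $B$ be the space of smooth cubic forms of the shape (5). It is Zariski open in the vector space of $\sigma$-invariant cubic forms, and hence connected. For $F\in B$, let $H^+\subset H$ be the $\sigma$-invariant sublattice. It is primitive, and it has rank 7 by Lemma 4.

**Lemma 5.** *There is an isometry $(H^+,\langle\,,\rangle)\cong\operatorname{Pic}S$ taking $h$ to $-K_S$, where $S$ is a smooth cubic surface. In particular, $(H^+,\langle\,,\rangle)$ is integral and unimodular, with $h$ characteristic.*

*Proof.* The triple $(H,h,\sigma^*)$ is locally constant over $B$, so it suffices to treat one cubic. Take

$$F=f(x_1,x_2,x_3,x_4)+x_0(x_5^2-x_0^2),$$

where $f$ defines a smooth cubic surface $S$ in the 3-space $\Pi=\{x_0=x_5=0\}$. Then $F\in B$. The line $\lambda=\{x_1=\dots=x_4=0\}$ meets $X$ in three distinct points $P_0=(0:\dots:0:1)$, $P_1$ and $P_2$.

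The lines joining $P_i$ to the points of $S$ lie in $X$. Pulling back to this $\mathbb P^1$-bundle over $S$ and pushing forward to $X$ defines a homomorphism

$$c_i:\operatorname{Pic}S\to H,$$

which sends a curve to the cone over it with vertex $P_i$. Let $k=-K_S$ be the hyperplane class. The cone over a plane section of $S$ is a linear section of $X$, and a cone has the same degree as its base. So $c_i(k)=h$ and $c_i(a)\cdot h=a\cdot k$. We claim that

$$c_0(b)+c_1(b)+c_2(b)=(b\cdot k)\,h,\qquad c_i(a)\cdot c_j(b)=a\cdot b\quad(i\ne j). \tag{6}$$

It suffices to check the first identity when $b$ is a line, since lines generate $\operatorname{Pic}S$. In that case the 3-space spanned by $b$ and $\lambda$ cuts $X$ in exactly the three cones over $b$.

For the second, by bilinearity we may take $a$ and $b$ to be smooth curves meeting transversally. The two cones lie in distinct hyperplanes through $\Pi$, so they meet only at the points of $a\cap b$. At such a point, the tangent lines of $a$ and $b$ and the directions towards $P_i$ and $P_j$ are linearly independent. So the cones meet transversally in $X$, which proves (6).

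Pairing the first identity with $c_0(a)$ gives $c_0(a)\cdot c_0(b)=(a\cdot k)(b\cdot k)-2\,a\cdot b$. By (1), this means

$$\langle c_0(a),c_0(b)\rangle=a\cdot b .$$

The image of $c_0$ is primitive. Indeed, if $c_0(a)\in nH$, then $n$ divides $c_0(a)\cdot c_1(b)=a\cdot b$ for all $b$, so $a\in n\operatorname{Pic}S$ by unimodularity. The image has rank 7, and it lies in $H^+$ because $\sigma$ fixes $P_0$ and every point of $S$. It therefore equals $H^+$. Finally, $k$ is characteristic in $\operatorname{Pic}S$ by the adjunction formula. ∎

**Lemma 6.** *We have $H^+\subset N$ for every $F\in B$, with equality for general $F$.*

*Proof.* Since $\sigma^*\Omega=-\Omega$, we have $\sigma^*\omega_F=-\omega_F$. So $H^+$ is orthogonal to $\omega_F$, that is, $H^+\subset N$.

If $x\in N\setminus H^+$, then $\alpha=x-\sigma^*x$ is a nonzero anti-invariant class with $\alpha\cdot\omega_F=0$. Trivialize $H$ over a small ball in $B$. As $H$ is countable, it suffices to show that for each nonzero anti-invariant $\alpha\in H$, the holomorphic function $F\mapsto\alpha\cdot\omega_F$ is not identically zero.

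Suppose that it vanishes at $F$. Then $\alpha$ is primitive of type $(2,2)$ there, so $\alpha=\operatorname{Res}(G\Omega/F^3)$ for some cubic form $G$. Both $\alpha$ and $\Omega$ are anti-invariant, so by averaging we may take $G$ to be $\sigma$-invariant. Then $F+tG\in B$ for small $t$, and

$$\frac{d}{dt}\Big|_{t=0}\alpha\cdot\omega_{F+tG}=-2\,\alpha\cdot\operatorname{Res}\frac{G\Omega}{F^3}=-2\alpha^2\ne0 ,$$

since $N$ is positive definite. ∎

(The excluded loci are Hodge loci, so they are algebraic [CDK]. It therefore does not matter whether "general" is read analytically or algebraically.)

**End of the proof of Theorem B.** Propositions 2 and 3 give the bound and the equivalence of (a) and (b). We have also shown that (b) implies (c).

If (c) holds, write $X$ in the form (5). By Lemma 6, $H^+$ is a primitive sublattice of $N$. Both have rank 7, so $N=H^+$, and Lemma 5 gives (b).

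Finally, Lemma 6 shows that a general cubic with an Eckardt point has $\rho=6$, so it satisfies (c). This proves Theorem B, and with it Theorem A. ∎

**Remark.** The Eckardt point of an extremal cubic is unique, as is also stated in [La]. Indeed, each Eckardt point is the isolated fixed point of a reflection. When $\rho=6$, every reflection acts as $+1$ on $N$ and $-1$ on $T$, so there is only one reflection by the Torelli theorem.

## References

[AT] N. Addington and R. Thomas, *Hodge theory and derived categories of cubic fourfolds*, Duke Math. J. 163 (2014), 1885–1927.

[BGM] S. Billi, A. Grossi and L. Marquand, *Cubic fourfolds with a symplectic automorphism of prime order*, arXiv:2501.03869.

[CDK] E. Cattani, P. Deligne and A. Kaplan, *On the locus of Hodge classes*, J. Amer. Math. Soc. 8 (1995), 483–506.

[Gr] P. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969), 460–541.

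[Ha] B. Hassett, *Special cubic fourfolds*, Compositio Math. 120 (2000), 1–23.

[La] R. Laza, *Maximally algebraic potentially irrational cubic fourfolds*, arXiv:1805.04063; Proc. Amer. Math. Soc. 149 (2021), 3209–3220.

[LPZ] R. Laza, G. Pearlstein and Z. Zhang, *On the moduli space of pairs consisting of a cubic threefold and a hyperplane*, Adv. Math. 340 (2018), 684–722.

[Ma] L. Marquand, *Cubic fourfolds with an involution*, arXiv:2202.13213.

[Ni] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980), 103–167.

[Se] J.-P. Serre, *A Course in Arithmetic*, Graduate Texts in Mathematics 7, Springer, 1973.

[Vo] C. Voisin, *Théorème de Torelli pour les cubiques de $\mathbb P^5$*, Invent. Math. 86 (1986), 577–601; erratum, 172 (2008), 455–458.

[YY] S. Yang and X. Yu, *On lattice polarizable cubic fourfolds*, arXiv:2103.09132.

[Zh] Z. Zheng, *Orbifold aspects of certain occult period maps*, arXiv:1711.02415.
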